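# Closed and open bifurcation loops in linearly coupled two-dimensional waveguides with the cubic-quintic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two linearly coupled two-dimensional (2D) nonlinear Schrödinger equations with the cubic-quintic (CQ) nonlinearity support symmetric and asymmetric solitons and vortices. Numerical work of Dror and Malomed indicated that the asymmetric states form a closed bifurcation loop, which opens only as the coupling $\lambda$ tends to zero. We prove that the restoration of symmetry at large energy has a sharp positive threshold. It is an algebraic number, $\lambda_c\approx0.0401$, and is the same for every spin. Above $\lambda_c$, asymmetric nodeless solitons have bounded energy. Below it, they exist at arbitrarily large energy. For fundamental solitons, we prove that a closed loop exists at intermediate coupling and that the loop is open at weak coupling. Just below $\lambda_c$, a closed loop coexists with a detached unbounded family. For every $0<\lambda<\lambda_c$, stable symmetric and asymmetric fundamental solitons coexist at all sufficiently large energies.

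## I. Introduction

A defocusing quintic term arrests the collapse of 2D waves in a Kerr medium. The resulting CQ equation has fundamental solitons and vortex rings of arbitrarily large energy [1,2]. Large solitons are flat-topped and resemble liquid drops, with a density fixed by the condition of zero pressure [3]. Lewin and Rota Nodari [4] proved this description for fundamental solitons of the single equation.

In a dual-core waveguide, self-focusing breaks the symmetry between the cores, and saturation may restore it. The resulting *bifurcation loops* were found for continuous waves in Ref. [5] and for 1D CQ solitons in Ref. [6]. Dror and Malomed [7] computed 2D loops for spins $s=0,1,2$, which vanish at $\lambda\approx0.0964$, $0.110$ and $0.1102$. They concluded that each spin has one asymmetric family, which forms a closed loop and opens in the limit $\lambda\to0$.

Similar loops were later found for quadratic-cubic couplers [8] and quantum droplets [9]; see the review [10]. Symmetry restoration was recently analyzed in a two-mode reduction of the CQ double-well problem [11]. These accounts rest on numerics, trial functions or finite-mode reductions. We know of no proof of the loop for the dual-core equations, and of no report of a threshold for its closure. The authors of Ref. [6] had difficulty closing their 1D loop below $\lambda=0.025$ (in the present units), and attributed this to its size.

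Here we prove the closed-loop picture for fundamental solitons in a range that includes the main example of Ref. [7], $\lambda=0.05$. We also show that the picture fails for every spin when $\lambda<\lambda_c$. The cause is a second, asymmetric liquid phase, which can be in equilibrium with the vacuum only at weak coupling. The standard tools we use are moving planes and sliding [12,13], constrained minimization [14], global bifurcation theory [15], and the energy criterion for stability [16].

Section II introduces the model and states the results. Section III classifies solitons of large energy, and Section IV constructs asymmetric ones. Sections V and VI treat the loops and the stability. Section VII concludes the paper.

## II. The model

### A. Stationary equations

The system is

$$
i\psi_z+\nabla^2\psi+|\psi|^2\psi-|\psi|^4\psi=-\lambda\phi,\qquad
i\phi_z+\nabla^2\phi+|\phi|^2\phi-|\phi|^4\phi=-\lambda\psi, \tag{1}
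$$

with $\lambda>0$. Put $(\psi,\phi)=\Psi(r)e^{is\theta+ikz}$, where $\Psi=(U,V)$ and $s\ge0$ is an integer. We write

$$
\omega=k-\lambda,\quad W=U+V,\quad D=U-V,\quad \Delta_s=\partial_r^2+r^{-1}\partial_r-s^2r^{-2},
$$

and $F(u)=u^4/4-u^6/6$, $f=F'$. Then

$$
\Delta_s\Psi+\nabla G(\Psi)=0,\qquad G=F(U)+F(V)-\tfrac\omega2|\Psi|^2-\tfrac\lambda2D^2. \tag{2}
$$

A *soliton* is an $H^1$ solution with $\omega>0$ and $U,V>0$ for $r>0$. This is the nodeless class studied in Ref. [7]. Solitons decay exponentially. For $s=0$, both components decrease in $r$, by the theorem of Ref. [12] on positive decaying solutions of cooperative systems.

The energy and asymmetry are $E=\int|\Psi|^2$ and $\Theta=E^{-1}\int(U^2-V^2)$. Integrals without a differential are over the plane. Vector inequalities are componentwise, and $c,C$ denote positive constants.

At the maximum $u$ of $\max(U,V)$, Eq. (2) gives $f(u)\ge\omega u$. Hence

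$$
\sqrt\omega<\sup\max(U,V)\le q_\omega<1,\qquad q_\omega^2=\tfrac12\big(1+\sqrt{1-4\omega}\big). \tag{3}
$$

Elliptic estimates then bound the derivatives of $\Psi$.

The function $H=\frac12|\Psi'|^2+G-s^2|\Psi|^2/(2r^2)$ satisfies

$$
H(r)=\int_r^\infty\Big(\frac{|\Psi'|^2}{\rho}-\frac{s^2|\Psi|^2}{\rho^3}\Big)d\rho,\qquad (r^2H)'=2rG. \tag{4}
$$

In particular, $\int G=0$. With $q=\sqrt3/2$ and $h(u)=u(q^2-u^2)/\sqrt3$, we have

$$
2G=\big(\tfrac3{16}-\omega\big)|\Psi|^2-h(U)^2-h(V)^2-\lambda D^2, \tag{5}
$$

so solitons require $\omega<3/16$.

Finally, $d=D$ solves

$$
(-\Delta_s+\omega+2\lambda-b)\,d=0,\qquad b(r)=\int_0^1f'(V+tD)\,dt. \tag{6}
$$

Let $\mathcal A(\lambda)$ be the set of solitons $(\omega,\Psi)$ for which (6) has a nonzero localized solution. It contains all asymmetric solitons. Its symmetric members are called *bifurcation points*. At a maximum of $|d|$,

$$
\omega+2\lambda\le b\le3\max(U,V)^2. \tag{7}
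$$

### B. Uniform states

Uniform states are critical points of $G$, and the value of $G$ is their pressure. A nonzero symmetric state $(u,u)$ has $\omega=u^2-u^4$ and $G=u^4(2u^2/3-1/2)$. Its pressure vanishes only for $u=q$, $\omega=3/16$.

For $U\ne V$, use the coordinates $S=U^2+V^2$ and $P=UV<S/2$. Then

$$
G=-\tfrac k2S+\lambda P+\tfrac14S^2-\tfrac12P^2-\tfrac16S^3+\tfrac12SP^2,\qquad G_P=\lambda-P(1-S).
$$

The asymmetric states are therefore given by

$$
P=\frac{\lambda}{1-S},\qquad k=\kappa(S):=S(1-S)+P^2,\qquad
G=p(S):=\frac{S^2(4S-3)}{12}-\frac{\lambda^2(2S-1)}{2(1-S)^2}. \tag{8}
$$

Note that $p'=-S\kappa'/2$. We have $p<0$ for $S\le3/4$; when $S\le1/2$, this follows from $P<S/2$. For $3/4<S<1$, the sign of $p$ is that of $\ell(S)-\lambda^2$, where

$$
\ell(S)=\frac{S^2(1-S)^2(4S-3)}{6(2S-1)}.
$$

This function vanishes at both ends of the interval. Its only critical point $S_c$ solves $(2S-1)^2(4S-3)=S(1-S)$. Define $\lambda_c^2=\ell(S_c)$. At $\lambda=\lambda_c$, both $p'$ and $\kappa'$ vanish at $S_c$. With $t=1-S_c\approx0.16948$, this gives

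$$
\boxed{\ \lambda_c=\sqrt{t^3(1-2t)/2}\approx0.04011,\qquad 16t^3-21t^2+9t-1=0.\ } \tag{9}
$$

For $\lambda>\lambda_c$, no asymmetric state has zero pressure. For $\lambda<\lambda_c$, the equation $\ell=\lambda^2$ has two roots, and both satisfy $P<S/2$.

Let $S_A$ be the smaller root, $A$ the corresponding state with $U>V$, and $k_A=\kappa(S_A)$. There $\omega=(S-P)(1-S)+P^2>0$. Also $G_{PP}<0$, and the Hessian determinant in $(S,P)$ is $-(1-S)\kappa'/2>0$. Thus $A$ is a nondegenerate local maximum of $G$. Its asymmetry is

$$
\Theta_A=\sqrt{\frac{3-2S_A}{3(2S_A-1)}}>0.82 .
$$

### C. Results

**Theorem 1.** *Let $s\ge0$ be any integer.*

*(a) If $\lambda>\lambda_c$, the asymmetric solitons have bounded energy. For $s=0$, this also holds at $\lambda=\lambda_c$.*

*(b) If $0<\lambda<\lambda_c$, there is an asymmetric soliton for every $k<k_A$ close to $k_A$. As $k\uparrow k_A$, these solitons have $E\to\infty$ and $\Theta\to\Theta_A$.*

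*(c) Asymmetric solitons exist for every $0<\lambda\le1/20$, and for no $\lambda\ge1/8$.*

A *branch* is a connected component of the closure of the set of asymmetric solitons in $(0,3/16)\times H^1$.

**Theorem 2.** *Let $s=0$. There are numbers $0<\lambda_1\le\lambda_2<\lambda_c$ and $\lambda_*>1/20$ with the following properties.*

*(a) For $\lambda_2<\lambda<\lambda_*$, there is a closed loop. That is, a compact connected set of solitons with $U\ge V$, contained in a branch, joins two distinct bifurcation points, as does its mirror image.*

*(b) For $\lambda_2<\lambda<\lambda_c$, the solitons of Theorem 1(b) with large energy lie on branches containing no bifurcation point. The least energy on these branches tends to infinity as $\lambda\uparrow\lambda_c$.*

*(c) For $0<\lambda<\lambda_1$, the loop is open. The branch through the bifurcation point with the smallest $\omega$ has unbounded energy and contains no other bifurcation point. A second unbounded branch issues from a bifurcation point with $\omega>1/10$.*

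**Theorem 3.** *Let $s=0$ and $0<\lambda<\lambda_c$. Every sufficiently large $E$ is the energy of a stable asymmetric soliton and of a stable symmetric soliton.*

Stability here means orbital stability in $H^1\times H^1$ under arbitrary small perturbations, modulo translations and the common phase.

## III. Solitons of large energy

We pass to subsequences without comment. If $\rho_n\to\infty$, the translates $\Psi_n(\rho_n+x)$ of a sequence of solitons converge locally to a solution of

$$
\Phi''+\nabla G(\Phi)=0,\qquad x\in\mathbb R. \tag{10}
$$

### A. Fronts and rings

**Lemma 1.** *Let $B=0$ with $\omega>0$, or $B=(q,q)$ with $\omega=3/16$. Suppose a bounded solution of (10) tends to $B$ as $x\to+\infty$, and satisfies $\Phi>B$ or $\Phi<B$ everywhere. Then either both components are strictly monotone, or $\Phi$ is even about some point.*

*Proof.* Take $\Phi>B$; the other case is analogous. The function $w_\rho(x)=\Phi(2\rho-x)-\Phi(x)$ solves a linear cooperative system on $x>\rho$. Where a component of $w_\rho$ is negative and $x$ is large, both compared values are close to that of $B$, where $f'<\omega$. The maximum principle therefore applies to the negative part of $w_\rho$ on $x>X$, with $X$ independent of $\rho$. Thus $w_\rho\ge0$ for $\rho\ge X$.

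Whenever $w_\rho\ge0$, either $w_\rho\equiv0$, or $w_\rho>0$ and $w_\rho'(\rho)=-2\Phi'(\rho)>0$. In the second case, positivity persists for slightly smaller $\rho$, first on compact intervals and then on the half-line. So $\rho$ can be lowered until $w_\rho\equiv0$, or indefinitely. ∎

**Lemma 2.** *Let $\Psi_n$ be solitons whose parameters tend to $\omega,\lambda>0$, and let $\rho_n\to\infty$. Then $\Psi_n(\rho_n+x)$ cannot converge to a nonzero $\Phi$ with $\Phi(-\infty)=0$.*

*Proof.* Otherwise, (4) gives

$$
H_n\ge c/\rho_n\quad\text{on }[\rho_n/2,\rho_n-1]. \tag{11}
$$

For small $\delta$, we have $\Delta_sW_n\ge\omega W_n/2$ wherever $W_n\le\delta$. Choose $x_0>1$ such that the limiting $W$ is below $\delta$ and has positive derivative on $x\le-x_0$.

Suppose $W_n$ has no critical point in $[\rho_n/2,\rho_n-x_0]$. Then it is below $\delta$ throughout that interval. By the maximum principle, $H_n(3\rho_n/4)$ is exponentially small, contrary to (11).

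Otherwise, let $r_n$ be the largest such critical point. Then $W_n(r_n)\to0$. The functions $\Psi_n(r_n+x)/W_n(r_n)$ converge to a nonnegative solution on $\mathbb R$ of

$$
W''=\omega W,\qquad D''=(\omega+2\lambda)D,\qquad W(0)=1,\quad W'(0)=0.
$$

The bound $|D|\le W=\cosh(\sqrt\omega\,x)$ forces $D\equiv0$. Hence $H_n(r_n)/W_n(r_n)^2\to-\omega/4$, again contrary to (11). ∎

### B. The vortex core

For $s\ge1$, we must also exclude asymmetry confined to the core of a wide ring.

**Lemma 3.** *Let $s\ge1$, $\omega=3/16$ and $\lambda>0$. Suppose $\Psi$ solves (2), is regular at the origin, satisfies $0<U,V<q$, and tends to $(q,q)$. Then $U=V=u$, and $0<ru'<2s^2u$.*

*Proof.* At this frequency $\omega u-f(u)=h(u)h'(u)$, whose derivative at $q$ is $3/4$. The maximum principle gives $2q-W=O(r^{-2})$, hence $\Psi'=O(r^{-2})$. By (6), $D$ decays exponentially. Differentiating (2) gives

$$
\big(-\Delta_s+r^{-2}-G''(\Psi)\big)\Psi'=2s^2r^{-3}\Psi. \tag{12}
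$$

Comparison with the subsolution $(\varepsilon r^{-3}-Ce^{-r/2})(1,1)$ shows that $U',V'\ge cr^{-3}$ for large $r$.

*Monotonicity.* For large $\rho$, the reflection $w(r)=\Psi(2\rho-r)$ exceeds $\Psi$ on $[0,\rho)$. Put $\bar r=2\rho-r$. As long as $\Psi'\ge0$ on $[\rho,\infty)$,

$$
\Delta_sw+\nabla G(w)=-\Psi'(\bar r)(r^{-1}+\bar r^{-1})-s^2w\,(r^{-2}-\bar r^{-2})<0 .
$$

The strong maximum principle and Hopf's lemma let us lower $\rho$ to zero. Thus $\Psi'>0$.

*A slope bound.* Let $m=\min(U,V)$ and $M=\max(U,V)$. Unless $D\equiv0$, its zeros are simple, and $m'$ jumps down at each of them. Between the zeros,

$$
\Delta_sm\le h(m)h'(m),\qquad \Delta_sM\ge h(M)h'(M). \tag{13}
$$

Write $h=h(m)$ and define

$$
T=r^2(m'^2-h^2),\qquad y=rm'/m,\qquad j=s^2-T/m^2.
$$

Then $T(0)=T(\infty)=0$, and $T'\le2s^2mm'-2rh^2$. In particular, $j>0$. We claim that $y<2s^2$, for both one-sided derivatives.

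Suppose first that $T(r_0)<0$, and let $r_1\le\infty$ be the next zero of $T$. On $(r_0,r_1)$ we have $m'<h$. With $a_i=q^2-m(r_i)^2$,

$$
0<\int_{r_0}^{r_1}(2s^2m-2r_0h)\,m'\,dr=(a_0-a_1)\Big[s^2-\frac{r_0(a_0+a_1)}{2\sqrt3}\Big].
$$

Thus $y(r_0)<r_0a_0/\sqrt3<2s^2$.

For the remaining points, (13) and $h'\le h/m$ give

$$
ry'\le j,\qquad rj'\ge2(y^2-s^2+j)-2yj.
$$

Hence $\zeta=j-y+s^2$ satisfies

$$
r\zeta'\ge(2s^2+1)y-3s^2-(2y-1)\zeta .
$$

Wherever $\zeta\le0$, we have $y>s^2\ge1$, and the right side is positive. The jumps of $\zeta$ are upward, and $\zeta(0+)=s^2-s\ge0$. So $\zeta>0$ for all $r>0$. Where $T\ge0$, this yields $y<s^2+j\le2s^2$, proving the claim.

*Sliding.* For each $\tau>0$, the estimates at infinity give $m(r+\tau)>M(r)$ for large $r$, locally uniformly in $\tau$. For large $\tau$, the inequality holds for all $r$. Let $\tau$ be the least nonnegative shift for which $m(\cdot+\tau)\ge M$.

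If $\tau>0$, the graphs touch at some $r>0$, with a common value $u$ and slope $v$. Compare the second derivatives of the two touching components using (13). With $\rho=r+\tau$, the result is

$$
v(r^{-1}-\rho^{-1})\ge s^2u(r^{-2}-\rho^{-2}).
$$

Thus $\rho v>2s^2u$, contradicting the slope bound. Hence $\tau=0$ and $M\equiv m$. ∎

### C. Compactness

**Proposition 4.** *Let $(\omega_n,\Psi_n)\in\mathcal A(\lambda_n)$, with $\lambda_n\to\lambda>0$. Along a subsequence, $\omega_n\to\omega>0$ and one of the following holds.*

*(i) The solitons converge in $H^1$ and uniformly to a member of $\mathcal A(\lambda)$.*

*(ii) For some $R_n\to\infty$, the translates $\Psi_n(R_n+x)$ converge to a decreasing front joining an asymmetric uniform state of zero pressure to $0$. In this case $E_n\to\infty$ and $\lambda\le\lambda_c$.*

*Proof.* Fix a small $\delta<1/2$ with $3\delta^2<\lambda$. By (7), there is a largest radius $R_n$ at which $W_n=\delta$.

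*Step 1: $\omega>0$.* Suppose $\omega=0$. A solution of (10) with values in $[0,1]^2$ then has $W''=-f(U)-f(V)\le0$. So $W$ is constant and $U,V\in\{0,1\}$. Consequently $R_n$ is bounded, and $\Psi_n$ converges locally to a positive solution $\Psi$ of (2). The same observation gives $\Psi\to0$ at infinity, so $D$ decays exponentially.

For large $r$, we have $-\Delta_sW=f(U)+f(V)\ge W^3/8$. Let $\chi$ be a cutoff adapted to the annulus $R<r<2R$. Multiplication by $\chi^2/W$ bounds the integral of $W^2$ over the annulus uniformly in $R$. The integral of $W^4$ therefore tends to zero. So does that of $W'^2$, by multiplication with $\chi^2W$. Thus $r^2H\to0$ along a sequence of radii, and $\int G=0$ by (4).

On the other hand, (6) gives $2\lambda\int D^2\le\int(f(U)-f(V))D$. Hence

$$
\int G\ge\int\Big[\frac{U^6+V^6}{12}+\frac{UV}{4}\,(U^2-U^4+V^2-V^4)\Big]>0,
$$

a contradiction.

*Step 2: the outer edge.* Decrease $\delta$ so that $\delta^2<\omega/4$, and redefine $R_n$. Normalize the solutions of (6) by $\max|d_n|=1$. Both $\Psi_n$ and $d_n$ decay exponentially beyond $R_n$, uniformly in $n$. If $R_n$ is bounded, (i) follows.

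Otherwise, $\Psi_n(R_n+x)$ converges to a positive solution $\Phi$ of (10), with $\Phi(+\infty)=0$ and $|\Phi'|^2+2G=0$. Lemma 2 excludes an even $\Phi$. By Lemma 1, $\Phi$ decreases from a uniform state $B\ne0$, and $G(B)=0$. If $B$ is asymmetric, (ii) holds.

It remains to exclude $B=(q,q)$, $\omega=3/16$.

*Step 3: the profile would be symmetric in the limit.* Let $m$ be the smaller component of $\Phi$. We have

$$
(m'^2-h(m)^2)'=2\lambda|m'|\,|\Phi_1-\Phi_2|
$$

between crossings, and the jumps are upward. Since $m'^2-h(m)^2$ vanishes at both ends, $\Phi_1=\Phi_2$.

Fix a small $\eta>0$, and choose $x_0$ with $\Phi_1(-x_0)>q-\eta$. For $s=0$, monotonicity gives $U_n,V_n>q-\eta$ on $[0,R_n-x_0]$. For $s\ge1$, let $\rho_n<R_n-x_0$ be the largest radius where $\min(U_n,V_n)=q-\eta$. Then $R_n-\rho_n\to\infty$.

Suppose $\rho_n\to\infty$. The limit of $\Psi_n(\rho_n+x)$ lies below $B$, by (3), and stays in $[q-\eta,q]^2$ for $x>0$. It therefore tends to $B$ and satisfies $|\Phi'|^2+2G=0$. By (5), the only zeros of $G$ are $0$ and $B$. This limit cannot be even, since its center would be an equilibrium. By Lemma 1 it rises from $0$, contrary to Lemma 2.

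So $\rho_n$ is bounded. Near the origin, $\Psi_n$ converges to a solution $(u,u)$ covered by Lemma 3.

*Step 4: contradiction with (6).* Since $f'<0$ near $q$, inequality (7) places the maximum of $|d_n|$ either in $[R_n-x_0,R_n]$ or, for $s\ge1$, in $[0,\rho_n]$. In the limit we obtain a nonzero bounded solution of $(L+2\lambda)d=0$, where

$$
L=-\partial_x^2+\omega-f'(\Phi_1)\qquad\text{or}\qquad L=-\Delta_s+\omega-f'(u).
$$

This solution decays exponentially. The first operator has the positive zero mode $-\Phi_1'$. For the second, (12) and Lemma 3 give $Lu'=(2s^2u-ru')/r^3>0$ with $u'>0$. Thus $L\ge0$ in both cases, which is impossible because $\lambda>0$. ∎

### D. Proof of Theorem 1(a)

For $\lambda>\lambda_c$, Proposition 4 shows that $\mathcal A(\lambda)$ is compact.

Now let $s=0$ and $\lambda=\lambda_c$. Suppose (ii) occurs, with plateau state $B$. At the limiting parameters, the only nonzero states of zero pressure are $B$ and its mirror image. Indeed, a symmetric one would require $\omega=3/16$, where (5) gives $G(B)<0$.

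By (4) and monotonicity,

$$
c/R_n\le H_n\le C/R_n\quad\text{on }[R_n/4,R_n/2].
$$

The limit of $\Psi_n(R_n/4+x)$ is monotone, lies above or at $B$, and comes from a state of zero pressure. It is therefore identically $B$. So $\Psi_n\to B$ on this interval, and its total variation there is $o(1)$.

Some unit subinterval then has $\int|\Psi_n'|\,dr=o(1/R_n)$. Interior estimates for (12) give $|\Psi_n'|+|\Psi_n''|=o(1/R_n)$ at its midpoint. At that point,

$$
|\nabla G|=o(1/R_n),\qquad G\ge c/R_n .
$$

However, near $B$,

$$
G-SG_S=\lambda P-\tfrac14S^2-\tfrac12P^2+\tfrac13S^3=p(S)+O(|G_P|).
$$

Since $p\le0$ at $\lambda_c$, this implies $G\le C|\nabla G|$, a contradiction. Thus $\mathcal A(\lambda_c)$ is compact. ∎

## IV. The variational analysis

### A. Solitons below a uniform state

Let $K(\Psi)=\int(|\Psi'|^2+s^2|\Psi|^2/r^2)$. The following construction adapts that of Ref. [14].

**Lemma 5.** *Let $\omega>0$, and let $B>0$ be a uniform state with $G(B)>0$. For every $s$, there is a soliton $\Psi<B$ that minimizes $K$ among nonzero profiles with $0\le\Psi\le B$ and $\int G\ge0$. The operator $-\Delta_s-G''(\Psi)$ has at most one negative eigenvalue.*

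*Proof.* In the $i$th equation, replace $f(u)$ by $f(\min(u^+,B_i))$, and let $\tilde G$ be the resulting potential. Minimize $K$ over $\Psi\ne0$ with $\int\tilde G\ge0$. A wide plateau of height $B$ is admissible.

Dilations preserve $K$ and the constraint, so we may normalize $E=1$. The nonlinear part of $\int\tilde G$ is then at least $\omega/2$. It is continuous under weak $H^1$ convergence, by the compact radial embedding into $L^4$. A minimizing sequence therefore has a nonzero admissible weak limit, which is a minimizer.

The constraint is active, since otherwise the amplitude could be reduced. Its derivative is nonzero, since $0$ is an isolated critical point of $\tilde G$. The Lagrange multiplier is thus positive, and a dilation makes it equal to one.

Testing the equations with $\Psi^-$ and $(\Psi-B)^+$ gives $0\le\Psi\le B$, because $k>\lambda$. The strong maximum principle makes both inequalities strict for $r>0$. Finally, the second variation is nonnegative on the tangent space of the constraint, which has codimension one. ∎

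The same proof applies to the single equation.

### B. Proof of Theorem 1(b)

Let $G_A$ denote $G$ at $k=k_A$, and consider the rectangle $0\le\Psi\le A$. On its boundary, the outward normal derivative of $G_A$ is nonpositive. Every maximum point in the rectangle is therefore a uniform state.

The nonzero symmetric states in the rectangle have $u^2<S_A/2<3/4$, so their pressure is negative. The asymmetric ones other than $A$ have $S<S_A$, so their pressure is also negative. Both $0$ and $A$ are nondegenerate maxima. Hence, on a slightly larger rectangle,

$$
G_A(\Psi)\le-c\,\operatorname{dist}(\Psi,\{0,A\})^2. \tag{14}
$$

The state $A$ continues smoothly to $A(k)$. Its pressure has $k$-derivative $-S/2$, so it is positive for $k<k_A$ nearby. Lemma 5 gives a soliton $\Psi<A(k)$.

For any such soliton, $\int G=0$ reads

$$
\tfrac12(k_A-k)E=\int|G_A(\Psi)|. \tag{15}
$$

By (14), the fraction of the energy carried outside any fixed neighborhood of $A$ is $O(k_A-k)$. Thus $\Theta\to\Theta_A$. The profile passes from near $A$ to zero with bounded slope, so the right side of (15) is bounded below. Hence $E\to\infty$. ∎

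### C. Proof of Theorem 1(c)

On a nodal interval where $U>V$, the function $J=r(VU'-UV')$ satisfies

$$
J'=r(U^2-V^2)\,[\lambda-P(1-S)].
$$

We have $J\ge0$ at the left end and $J\le0$ at the right end. Since $P(1-S)<1/8$, this excludes $\lambda\ge1/8$.

For existence, apply Lemma 5 with $B=(q_\omega,q_\omega)$. If the minimizer is $(Q,Q)$, then $Q$ is a scalar minimizer. Write $N_p=\int Q^p$ and $K=K(Q)$. The identities

$$
K+\omega N_2=N_4-N_6,\qquad \omega N_2=N_4/2-N_6/3
$$

give

$$
\Gamma:=\frac{N_4-2N_6}{N_2}=\frac{4K}{N_2}-2\omega. \tag{16}
$$

The second variation is diagonal on $(Q,Q)$ and $(Q,-Q)$, with values $-4\Gamma N_2$ and $4(\lambda-\Gamma)N_2$. If $\Gamma>\lambda$, both are negative, contrary to Lemma 5. It therefore suffices to find a frequency with $\Gamma>1/20$.

*Case $s\ge1$.* Take $\omega=32/729$, and the trial function $u=\sqrt{2/9}\,\min(r^s,r^{-s-1})$. Direct integration gives

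$$
\frac{\int u^4}{\int u^2}=\frac29\cdot\frac{2s(s+1)}{(2s+1)^2}\ge\frac8{81},\qquad
\frac{\int u^6}{\int u^2}\le\frac4{243},\qquad
\frac{K(u)}{4\pi s}=\frac29\Big(1+\frac1{4s(s+1)}\Big)\le\frac14 .
$$

So $u$ is admissible, and

$$
\max Q^2\le\int_0^\infty|QQ'|\,dr\le\frac{K}{4\pi s}\le\frac14 .
$$

Thus $N_6\le N_4/4$, which gives $\Gamma\ge6\omega/5>1/20$.

*Case $s=0$.* For $0<\omega<3/16$, the scalar equation has a unique positive radial soliton $Q_\omega$. It is radially nondegenerate and analytic in $\omega$ [4, Theorem 2 and Sec. 3.2]. Its action is $K/2$, so $dK/d\omega=N_2$.

Suppose $\Gamma\le1/20$ for all $\omega$. By (16), the ratio

$$
\mathcal R(\omega)=K/(2\omega+1/20)^2
$$

is then nondecreasing.

Following Nasibov [17], apply the sharp Hausdorff–Young inequality and Hölder's inequality with the weight $K/N_2+4\pi^2|\xi|^2$. They give

$$
N_4\le\tfrac{16}{27}\|\hat Q\|_{4/3}^4\le\tfrac{16}{27\pi}KN_2 .
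$$

Since $\omega N_2\le N_4/2$, we get $K\ge27\pi\omega/8$. Hence $\mathcal R(1/40)>8.4\pi$.

At $\omega=0.11$, the Gaussian $\sqrt{0.6}\,e^{-r^2/2}$ is admissible and has $K=0.6\pi$. Hence $\mathcal R(0.11)<8.3\pi$, a contradiction. ∎

## V. Asymmetric solitons and bifurcation loops

We now prove Theorem 2, so $s=0$.

### A. The index of the symmetric family

The operator $L=-\Delta_0+\omega-f'(Q_\omega)$ has no radial kernel. It has exactly one negative eigenvalue, which we denote by $-2\Lambda(\omega)$. Indeed, Lemma 5 allows at most one, and the nodeless zero mode $Q_\omega'$ in the first angular harmonic forces one.

The linearization at $(Q_\omega,Q_\omega)$ is $L\oplus(L+2\lambda)$. The bifurcation points are therefore the roots of $\Lambda(\omega)=\lambda$.

The function $\Lambda$ is analytic. It tends to zero at both ends of $(0,3/16)$, by Proposition 4 applied with $\lambda_n=\Lambda(\omega_n)$, since symmetric solitons cannot satisfy (ii). So there are finitely many bifurcation points for each $\lambda$. Using $Q_\omega$ as a test function gives $\Lambda\ge\Gamma$. Hence

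$$
\lambda_*:=\max\Lambda>1/20 .
$$

Replace $f(u)$ by $f(u^+)$. Equation (2) becomes a fixed-point equation for a compact map on radial $H^1\times H^1$. Its nonzero solutions are the solitons, and zero is isolated. The Leray–Schauder index of the symmetric solution is $-1$ where $\Lambda<\lambda$, and $+1$ where $\Lambda>\lambda$.

We use Rabinowitz's theorem [15] in its index form: *every point where the index jumps lies on a branch, and the jumps on a compact branch sum to zero.* By Proposition 4, a branch is compact if its energy is bounded.

### B. Closed loops and the detached family

By Section III D, we can choose $E_0$ larger than every energy in $\mathcal A(\lambda_c)$. Proposition 4 then gives $\lambda_2<\lambda_c$ such that, for $\lambda_2<\lambda\le\lambda_c$:

- no member of $\mathcal A(\lambda)$ has energy $E_0$;
- every bifurcation point has energy below $E_0$.

Otherwise, a sequence of counterexamples with $\lambda_n\to\lambda_c$ would satisfy (i) and contradict the choice of $E_0$.

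The same argument excludes energies in any fixed interval $[E_0,E_1]$ once $\lambda$ is close enough to $\lambda_c$. Together with Theorem 1(b), this proves part (b).

For $\lambda_2<\lambda<\lambda_*$, every branch through a bifurcation point is now known to be compact. Choose $\omega_0$ with $\Lambda(\omega_0)>\lambda$. The index jumps below $\omega_0$ have a nonzero sum. Some branch must therefore contain bifurcation points on both sides of $\omega_0$.

The property that zero is the lowest eigenvalue of the operator in (6) is both open and closed in $\mathcal A(\lambda)$, because the lowest eigenvalue is simple and isolated. It holds at the bifurcation points, hence on the entire branch. So $D$ has one sign on each asymmetric member.

The continuous map $(U,V)\mapsto(\max(U,V),\min(U,V))$ sends the branch onto its half with $U\ge V$. That half is compact and connected, which proves part (a).

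### C. The open loop

First fix $\omega=1/10$ and let $\lambda_n\to0$. The outer radii $R_n$ of any sequence of solitons stay bounded. Otherwise, a component of the limit would be a monotone scalar front from a nonzero state of zero pressure, which requires $\omega=3/16$.

The solitons thus converge to $(Q,0)$, $(0,Q)$ or $(Q,Q)$. Near $(Q,Q)$, nondegeneracy and the implicit function theorem leave only the symmetric solution. Also $\Lambda(1/10)>\lambda$ for small $\lambda$. Consequently, for small $\lambda$, every member of $\mathcal A(\lambda)$ with $\omega=1/10$ has

$$
v:=\min(U(0),V(0))<1/5 .
$$

For any soliton, Eq. (2) at the origin gives $kv-f(v)<\lambda$. If $\omega\ge1/10$ and $\lambda\le0.012$, this excludes $v=1/5$. Therefore

$$
\mathcal A_+=\{(\omega,\Psi)\in\mathcal A(\lambda):\ \omega\ge1/10,\ v\ge1/5\}
$$

is both open and closed in $\mathcal A(\lambda)$. By (3), it contains every bifurcation point with $\omega>1/10$.

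As $\omega\to0$, the rescaled soliton $\omega^{-1/2}Q_\omega(r/\sqrt\omega)$ tends to the nondegenerate cubic ground state [4, Theorem 3]. By the implicit function theorem, $\Lambda/\omega$ is smooth and positive at zero. Hence, for small $\lambda$, there is exactly one bifurcation point with $\omega<1/10$, and the index jumps there.

Its branch cannot enter $\mathcal A_+$, so it contains no other bifurcation point and must be unbounded. The jumps in $\mathcal A_+$ also have a nonzero sum, so $\mathcal A_+$ contains another unbounded branch. This proves part (c). ∎

## VI. The stability analysis

We prove Theorem 3 using the energy criterion [16]. A soliton is orbitally stable if the following conditions hold:

- the second variation of the action has exactly one negative eigenvalue;
- its kernel is generated by the phase and translation symmetries;
- the rest of its spectrum is bounded away from zero;
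- $dE/dk>0$.

Take $s=0$, and any solitons $\Psi<A(k)$ with $k\uparrow k_A$. By Section IV B, alternative (ii) of Proposition 4 holds with plateau $A$. Monotonicity then gives

$$
\sup_r|\Psi(r)-\Phi(r-R)|\to0,\qquad R\to\infty .
$$

All operators below have essential spectrum $[\omega,\infty)$.

The operator for imaginary perturbations has nonpositive off-diagonal entries and the positive zero mode $\Psi$. By the Perron–Frobenius principle, it is nonnegative with a simple kernel.

For real perturbations with angular index $n$, the operator is $\mathcal L+n^2/r^2$, where $\mathcal L=-\Delta_0-G''(\Psi)$. For $n=1$, it has the positive zero mode $-\Psi'$. So it is nonnegative, with only the translation modes in its kernel. For $n\ge2$, it is positive. The radial operator $\mathcal L$ has a negative lowest eigenvalue $\nu$, with a normalized positive eigenfunction $e$.

Since $0$ and $A$ are nondegenerate maxima of $G$, there is $\gamma_0>0$ such that $-G''(\Psi)\ge2\gamma_0$ outside a layer $|r-R|\le x_0$. Eigenfunctions with eigenvalues below $\gamma_0$ thus decay exponentially away from the layer, uniformly in $k$. After translation by $R$ and multiplication by $\sqrt{2\pi R}$, they converge in $L^2(\mathbb R)$ to eigenfunctions of $-\partial_x^2-G''(\Phi)$.

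This limiting operator is nonnegative, and its kernel is spanned by $\Phi'$. It follows that the spectrum of $\mathcal L$ other than $\nu$ lies above some fixed $\gamma>0$. It also follows that

$$
\langle e,\Psi\rangle\ge c\sqrt R,\qquad \langle e,-\Psi'\rangle\ge c\sqrt R .
$$

From (12),

$$
\nu\,\langle e,-\Psi'\rangle=-\langle e,-r^{-2}\Psi'\rangle .
$$

The region $r<R/2$ contributes an exponentially small amount. Hence $-CR^{-2}\le\nu<0$. Since $\mathcal L\,\partial_k\Psi=-\Psi$, we obtain

$$
\frac12\frac{dE}{dk}=-\langle\mathcal L^{-1}\Psi,\Psi\rangle
\ge\frac{\langle e,\Psi\rangle^2}{|\nu|}-\frac E\gamma
\ge cR^3-CR^2>0 . \tag{17}
$$

Thus every soliton below $A(k)$ is radially nondegenerate and stable when $k$ is close to $k_A$.

Continue one such soliton by the implicit function theorem. The maximum principle preserves $0<\Psi<A(k)$. Alternative (ii) of Proposition 4 can occur at no more than two values of $k$, so it does not occur in a small interval to the left of $k_A$. The curve therefore extends up to $k_A$. Along it, $E$ increases continuously to infinity.

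For symmetric solitons near $\omega=3/16$, we have $\Lambda<\lambda$, so the antisymmetric sector is positive. Their energy has a positive derivative and tends to infinity [4, Theorem 4]. The same criterion shows that they are stable. ∎

## VII. Conclusion

The restoration of symmetry at large energy in the 2D CQ coupler has the exact threshold (9), common to fundamental solitons and vortices of every spin. Below it, the asymmetric liquid phase supports solitons of unlimited energy, whose asymmetry tends to a value above $0.82$.

For fundamental solitons, the closed loop of Ref. [7] is now proved to exist at intermediate coupling. It is accompanied by a detached family just below $\lambda_c$, and is replaced by two unbounded branches at weak coupling. Throughout $0<\lambda<\lambda_c$, bistability extends to infinite energy.

Several questions remain open. We have not determined the coupling at which the loop first opens, or whether the bifurcations are subcritical. For vortices, we have proved existence and the sharp threshold, but not the connectivity of the branches or their azimuthal stability.
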